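# Uniform asymptotics of the modified Camassa–Holm equation from the Painlevé region through the collisionless shock

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a single long-time formula for the modified Camassa–Holm equation on a nonzero background, with a power-saving error. It holds uniformly in the first Painlevé region, in the collisionless shock region, in the layer between them, and beyond. We find the sharp threshold at which the Hastings–McLeod approximation fails and show that it gives way to an explicit train of solitons. We also improve the error in the second Painlevé region. The proof resolves the same layer for KdV.

## 1. Introduction and results

Consider
$$m_t+((u^2-u_x^2)m)_x=0,\qquad m=u-u_{xx},\qquad u\to1\quad(|x|\to\infty).$$
As in [XYZ], $u$ is a global solution with $m>0$ and $m-1\in C([0,\infty);H^{2,1}\cap H^{1,2})$, where $H^{k,l}=\{f:\langle x\rangle^l\partial^jf\in L^2,\ j\le k\}$. Existence is the subject of [YFL]; we take the solution as given. Solitons are allowed.

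### Previous results

Boutet de Monvel, Karpenko and Shepelsky [BKS] developed the inverse scattering theory and treated the oscillatory sectors. The best results I know near the critical speeds $x/t=3$ and $3/4$ are due to Xu, Yang and Zhang [XYZ]. They write these speeds as $2$ and $-1/4$, the values in the frame moving with speed 1. They obtain:

* **(a)** a Painlevé II formula for $|x-3t|\le Ct^{1/3}$, with error at best $O(t^{-31/39})$;
* **(b)** a Painlevé II formula for $|x-3t/4|\le Ct^{1/3}$, with error at best $O(t^{-14/27})$;
* **(c)** for generic data, a theta-function formula for $2\cdot3^{1/3}<(3t-x)/(t^{1/3}(\log t)^{2/3})<C$. Its relative error is $o(1)$, and it assumes that the reflection coefficient is in $H^a$ for some $a>5/2$.

The layer between (a) and (c) is not covered. For KdV, where the collisionless shock was analysed in [AS, DVZ], this layer is listed as unresolved in [GGM]. See [FWZ, Remark 1.3] for a similar question for NLS.

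### Notation

Put
$$y=x-t-\int_x^\infty(m-1)\,dx',\qquad w=\frac1{2m},\qquad q=w^2-w_y-\frac14 .$$
At $t=0$ we have $\langle y\rangle^2q\in L^2$. Let $f_\pm\sim e^{\pm izy/2}$ be the Jost solutions of $-f''+qf=z^2f/4$, and let $W=f_-f_+'-f_-'f_+$. Define the reflection coefficient $R$ by $(iz/W)f_-=\overline{f_+}+Rf_+$.

The data are *generic* if $W(0)\ne0$. The number $\kappa=-R(0)$ equals $1$ for generic data and lies in $(-1,1)$ otherwise. Set
$$\varepsilon=(6t)^{-1/3},\qquad s=\varepsilon(x-3t),\qquad \delta=\begin{cases}\varepsilon^2/(2W(0)^2)&\text{for generic data},\\0&\text{otherwise}.\end{cases}$$
Let $A_{s,\delta}$ be the operator on $L^2(0,\infty)$ with kernel $\mathrm{Ai}_\delta(\xi+\xi'+s)$, where
$$\mathrm{Ai}_\delta(\xi)=e^{\delta\xi+2\delta^3/3}\mathrm{Ai}(\xi+\delta^2)=\frac1{2\pi}\int_{\mathbb R} e^{-\delta p^2+i(p^3/3+p\xi)}dp .$$
Define
$$U(s;\kappa,\delta)=4\,\partial_s^2\log\det(I-\kappa A_{s,\delta}).$$
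Let $v_\kappa$ solve $v''=sv+2v^3$ with $v\sim\kappa\mathrm{Ai}$ at $+\infty$. Then $U(s;\kappa,0)=2(v_\kappa'-v_\kappa^2)$; see Step 5 of §3.

### Results

**Theorem 1.** As $t\to\infty$, uniformly for $|s|\le t^{1/26}$,
$$u(x,t)=1+\varepsilon^2U(s;\kappa,\delta)+O\big(t^{-5/6}\langle s\rangle^{17/4}\big).$$

Put $\zeta(s)=\frac{2\sqrt2}3\max(-s,0)^{3/2}$.

**Theorem 2.** Let the data be generic.

(i) Uniformly for $|s|\le t^{1/26}$,
$$u=1+2\varepsilon^2(v_1'-v_1^2)(s)+O\big(t^{-5/6}\langle s\rangle^{17/4}+t^{-4/3}\langle s\rangle^5e^{\zeta(s)}\big).$$

(ii) Fix $N\ge1$. As $t\to\infty$ and $s\to-\infty$ subject to $\delta e^{\zeta(s)}\le|s|^{3N}$,
$$u=1+\varepsilon^2|s|\Big(-1+2\sum_{n=0}^{N-1}\operatorname{sech}^2\frac{\phi_n}2+o(1)\Big),\qquad e^{\phi_n}=\frac{(2n+1)!\;\delta\,e^{\zeta(s)}}{\sqrt\pi\,2^{7n+7/4}|s|^{3n+5/4}} .$$

Thus the Hastings–McLeod formula holds up to $3t-x=\theta(3t)^{1/3}(\log t)^{2/3}$ for every $\theta<1$, and for no $\theta>1$. The $n$-th soliton is located at
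$$3t-x=(3t)^{1/3}\big[\log t+(3n+\tfrac54)\log\log t+O(1)\big]^{2/3}.$$

**Theorem 3.** Let $\tilde R$ be the reflection coefficient of the datum $u(-x,0)$. Put $\tilde\kappa=|\tilde R(\sqrt3)|$ and $\tilde s=(16/(3t))^{1/3}(3t/4-x)$. Uniformly for bounded $\tilde s$,
$$u=1+12^{1/6}t^{-1/3}v_{\tilde\kappa}(\tilde s)\cos\Big(\sqrt3\big(x-\tfrac32t\big)+\tfrac\pi6-\arg\tilde R(\sqrt3)\Big)+O(t^{-2/3}).$$

**Theorem 4.** Let $q$ solve $q_t=6qq_x-q_{xxx}$ with real Schwartz data. Define $R$ and $W$ from $q(\cdot,0)$, and take $\varepsilon=(3t)^{-1/3}$, $s=\varepsilon x$. Then Theorems 1 and 2 hold with $1-2q$ in place of $u$.

### What is new

The errors in regions (a) and (b) become $O(t^{-5/6})$ and $O(t^{-2/3})$. In region (c) the error becomes $O(t^{-5/6}(\log t)^{17/6})$, with no extra regularity assumption. The layer between (a) and (c), and a range of polynomial width behind (c), are now covered. Deep inside the shock our profile is the determinant $U$; we do not expand it in theta functions.

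Our formulas also differ from those printed in the arXiv version of [XYZ]. In particular, formula (a) there has no $v^2$ term. That term produces the fan $u\approx\sqrt{x/(3t)}$ of the long-wave limit $u_t+(u^3)_x=0$. Our scalings agree with those of [BIS] for the Camassa–Holm equation, which has the same phase function.

### Method

We use the Marchenko quadratic form and its reproducing kernel, in the spirit of [VY, GR]. In the shock this form is nearly degenerate. An analytic weight, a soft version of the $g$-function of [DVZ], turns it into a uniformly coercive form plus a nonnegative penalty. A second analytic factor lets us compare the penalty with that of the model *multiplicatively*, so the degeneracy causes no loss.

Edge soliton trains in other problems appear in [Kh, CG]. Section 4 is guided by the related determinant expansions in [B].

## 2. Reduction to a quadratic form

### 2.1 The reflection coefficient

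**Lemma 1.** We have $R\in H^1(\mathbb R)\cap C^1(\mathbb R\setminus\{0\})$ and $|R(z)|<1$ for $z\neq0$. If $W(0)=0$, then $|R(0)|<1$. Otherwise $R(0)=-1$ and
$$1-|R(z)|=\frac{z^2}{2W(0)^2}\big(1+O(|z|^{1/2})\big).$$

*Proof.* Write $f_\pm=e^{\pm izy/2}n_\pm$, with $n_+=1+\int_0^\infty\mathsf b(y,\xi)e^{iz\xi}d\xi$. Let $q_*(y)=\int_y^\infty|q|$. For $y\ge0$, [DT, §2] gives
$$|\mathsf b|\lesssim q_*(y+\xi),\qquad|\partial_y\mathsf b|\lesssim|q(y+\xi)|+q_*(y)q_*(y+\xi).$$
Hardy's inequality gives $\langle y\rangle q_*\in L^2(0,\infty)$. Arguing likewise on the left, we find that $n_\pm(0,\cdot)-1$ and $\partial_yn_\pm(0,\cdot)$ lie in $H^1$. They are $C^1$ for $z\ne0$, by differentiating the Volterra equation and using $\langle y\rangle q\in L^1$.

Now $R=-W_1/W$, where $W_1=f_-\overline{f_+'}-f_-'\overline{f_+}\in H^1$. Also $W/(z+i)-i\in H^1$ and $1-|R|^2=z^2/|W|^2$. This proves everything except the claims near $z=0$ when $W(0)=0$.

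For that case we adapt an argument of Klaus (see [EKMT]). Translate $y$ so that $f_\pm(0,0)\ne0$, and put $Y(y,z)=n_+(y,z)n_+(y,0)$. For $\operatorname{Im}z>0$,
$$f_+'(0,z)f_+(0,0)-f_+(0,z)f_+'(0,0)=\frac{z^2}4\int_0^\infty e^{izy/2}Y\,dy=\frac{iz}2\Big(Y(0,z)+\int_0^\infty e^{izy/2}\partial_yY\,dy\Big).$$
By the bounds on $\mathsf b$, the last integral is the Fourier transform of a function that is $O(q_*)$ on $(0,\infty)$. So the bracket is locally $H^1$ on $\mathbb R$, and it equals 1 at $z=0$.

Hence $(f_\pm'/f_\pm)(0,z)=c\pm iz\Upsilon_\pm(z)$, with the same real $c$ for both signs. Here $\Upsilon_\pm$ is $H^1$ near $0$ and $\Upsilon_\pm(0)>0$. The claims follow from
$$R=\frac{\overline{f_+}}{f_+}\cdot\frac{\overline{\Upsilon_+}-\Upsilon_-}{\Upsilon_++\Upsilon_-}.\qquad\square$$

### 2.2 Reconstruction

From now on, an integral without limits means $\frac1{2\pi}\int_{\mathbb R}$, and $\|f\|^2=\int|f|^2$. Let $\mathcal H$ be the real Hardy space of functions $f(z)=\int_0^\infty\varphi(\xi)e^{iz\xi}d\xi$ with $\varphi\in L^2$ real. The function $k_\alpha=(\alpha-iz)^{-1}$ represents evaluation at $i\alpha$.

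For a coercive form $Q$ on $\mathcal H$, identified with its operator, put
$$K(\alpha,\alpha')=\langle k_\alpha,Q^{-1}k_{\alpha'}\rangle,\quad K(\alpha,\infty)=\lim_{\alpha'\to\infty}\alpha'K(\alpha,\alpha'),\quad J(\alpha)=\frac{2\alpha K(\alpha,\alpha)}{K(\alpha,\infty)^2}.$$

In the variables $(y,t)$, the first component of the Lax pair in [BKS], with $\lambda^2=1+z^2$, satisfies
$$-f_{yy}+qf=\tfrac14z^2f,\qquad(1+z^2)f_t=P_yf-2Pf_y,\qquad P=u-u_x .$$
Since $P\to1$ at infinity, the scattering data evolve by the factor $e^{-2izt/(1+z^2)}$. Since $-\partial^2+q+\frac14=(-\partial+w)(\partial+w)$, the finitely many eigenvalues are $-\beta_j^2/4$ with $0<\beta_j<1$. The Marchenko operator [DT] at $(y,t)$ therefore has the form
$$Q_\rho[f]+\sum_jC_jf(i\beta_j)^2,\qquad Q_\rho[f]=\int(|f|^2+\rho f^2).\tag{1}$$
Here $\rho=Re^{i\Phi}$, $\Phi(z)=z\big(y-\frac{2t}{1+z^2}\big)$, and $C_j=c_je^{i\Phi(i\beta_j)}$ with constants $c_j>0$.

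The Marchenko equation says that the inverse of this operator is $\mathcal T^*\mathcal T$, where $\mathcal T$ is the transformation operator on $(y,\infty)$ taking $e^{izy'/2}$ to $f_+(y',z)$. So for the form (1),
$$K(\alpha,\alpha')=\tfrac12e^{(\alpha+\alpha')y/2}\int_y^\infty f_+(y',i\alpha)f_+(y',i\alpha')\,dy'.\tag{2}$$
Because $x_y=2w$, we have $f_+(y,i)=e^{-(x-t)/2}$. Also $u+u_x=\int_x^\infty e^{x-x'}m\,dx'$ and $m\,dx'=dy'$. Therefore
$$u+u_x=J(1),\qquad x=t+y-2\log K(1,\infty).\tag{3}$$

The norm $\|u-1\|_{H^1}$ is conserved, so $u$ is bounded. We can thus recover $u$ from
$$u(x)=\int_0^{\log t}e^{-\xi}(u\pm u_x)(x\mp\xi)\,d\xi+O(1/t).\tag{4}$$

Suppose $Q=I+V$. In our applications $V(a,b)$ is an integral that also makes sense for certain $a,b\notin\mathcal H$. Let $Va\in\mathcal H$ represent $V(a,\cdot)$, and set
$$M(a,b)=V(a,b)-\langle Va,Q^{-1}Vb\rangle .$$
Then $K(\alpha,\alpha')=(\alpha+\alpha')^{-1}-M(k_\alpha,k_{\alpha'})$. For $\iota>0$ let $a_j=(-iz)^j/(1-i\iota z)$ and $M_{jk}=M(a_j,a_k)$. Since $k_{1/\iota}=\iota a_0$ and $1=a_0+\iota a_1$,
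$$K(\iota^{-1},\infty)=1-\iota M_{00}-\iota^2M_{01},\qquad J(\iota^{-1})=1+\iota^2\,\frac{2M_{01}-(M_{00}+\iota M_{01})^2}{K(\iota^{-1},\infty)^2}.\tag{5}$$

### 2.3 Oscillatory integrals

For a function $\sigma(p)$ let $F_\sigma(\xi)=\int\sigma e^{ip\xi}$, and put
$$[\sigma]_0=|F_\sigma(0)|,\qquad[\sigma]_1=\|F_\sigma\|_{L^2(0,\infty)},\qquad[\sigma]_2=\|\xi^{1/2}F_\sigma\|_{L^2(0,\infty)}.$$
For $f,\tilde f\in\mathcal H$ we have $|\int\sigma f|\le[\sigma]_1\|f\|$ and $|\int\sigma f\tilde f|\le[\sigma]_2\|f\|\|\tilde f\|$. The second is the Hilbert–Schmidt bound.

**Lemma 2.** Let $b\in H^1$. Suppose that on its support $\Psi$ is real, $\Psi'\ge c>0$, and $\Psi''/\Psi'$ is bounded. With $b^\sharp=|b'|+|b\Psi''|/\Psi'$,
$$[be^{i\Psi}]_0\le\int \frac{b^\sharp}{\Psi'},\qquad[be^{i\Psi}]_n\lesssim\int_0^\infty\tau^{(1-n)/2}\|e^{-\tau\Psi'/2}b^\sharp\|\,d\tau\quad(n=1,2).$$

*Proof.* Integration by parts gives
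$$F(\xi)=i\int\Big(\frac{b}{\Psi'+\xi}\Big)'e^{i\Psi+ip\xi}=i\int_0^\infty e^{-\tau\xi}\Big(\int(b'-\tau b\Psi'')e^{-\tau\Psi'}e^{i\Psi+ip\xi}\Big)d\tau .$$
Use Minkowski's inequality, Plancherel's theorem and $\xi^{1/2}e^{-\tau\xi}\le\tau^{-1/2}$. $\square$

## 3. Proof of Theorem 1

Until Step 6, let $s=\varepsilon(y-2t)$, with $|s|\le2t^{1/26}$. Put
$$\Lambda=C_0\langle s\rangle^{1/2},\qquad L=\Lambda^4,\qquad\eta=(\varepsilon\Lambda)^{1/2},$$
where $C_0$ is a large constant. Then $\varepsilon\Lambda^7\to0$, so $\varepsilon L\le\eta$ for large $t$. For nongeneric data we work with an arbitrary $\delta\in(0,\varepsilon^2]$ and let $\delta\downarrow0$ at the end.

Substitute $z=\varepsilon p$. This turns $J(1)$ and $K(1,\infty)$ into $J(1/\varepsilon)$ and $K(1/\varepsilon,\infty)$. Define
$$B(z)=\prod_j\frac{z-i\beta_j}{z+i\beta_j},\qquad S=RB^2,\qquad\Theta_\iota(p)=sp+\frac{p^3}{3(1+\iota^2p^2)}\quad(0\le\iota\le\varepsilon),$$
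so that $\Phi(\varepsilon p)=\Theta_\varepsilon(p)$. We compare the true data with the model data, which carry a superscript 0:
$$\rho=S(\varepsilon p)e^{i\Theta_\varepsilon},\quad a_j=\frac{(-ip)^j}{1-i\varepsilon p};\qquad\quad\rho^0=-\kappa e^{-\delta p^2}e^{i\Theta_0},\quad a^0_j=(-ip)^j .$$

### Step 1. An analytic weight

Take $\gamma\in\mathcal H$ with $\operatorname{Re}\gamma=\chi*\chi$, where $\chi\ge0$ is smooth, even, nonzero and supported in $[-\frac12,\frac12]$. Then $|\gamma^{(n)}(p)|\lesssim\langle p\rangle^{-1-n}$.

The Fourier transform of $\chi*\chi$ is nonnegative, so $(\operatorname{Im}\gamma)'>0$ on some interval $[-p_0,p_0]$ with $p_0\le1$. Multiplying $\gamma$ by a small constant, we arrange that $|(\operatorname{Im}\gamma)'|\le p_0^2/24$ everywhere. Set
$$g=\Lambda^3\gamma(p/\Lambda),\qquad G=e^{-g},\qquad\Psi_\iota=\Theta_\iota+2\operatorname{Im}g,\qquad\omega_\iota=\Lambda^2+\frac{p^2}{1+\iota^2p^2}.$$
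We have $\Theta_\iota'-s\ge p^2/(3(1+\iota^2p^2))$. For $|p|\ge p_0\Lambda$ this is at least twice $|2\operatorname{Im}g'|$. For $|p|\le p_0\Lambda$ we have $\operatorname{Im}g'\gtrsim\Lambda^2$. Since $|s|\le\Lambda^2/C_0^2$, it follows for all large $C_0$ that
$$\Psi_\iota'\gtrsim\omega_\iota,\qquad|\Psi_\iota^{(n)}|\lesssim\omega_\iota(\Lambda+|p|)^{1-n}\quad(n\ge1),\tag{6}$$
with constants independent of $C_0$.

Put $\sigma=\rho\,\overline G/G$ and $\sigma^0=\rho^0\,\overline G/G$.

**Lemma 3.** Fix $C_0$ large. Whenever $0<\delta\le\Lambda^{-2}$, we have $[\sigma^0]_2\le\frac14$ and $[p^j\sigma^0]_n\lesssim_j1$. Moreover, in the present setting, for $j=0,1$,
$$[\sigma-\sigma^0]_2+[\sigma a_j-\sigma^0a_j^0]_1+[\sigma a_0a_j-\sigma^0a^0_j]_0\lesssim\varepsilon^{1/2}.$$

*Proof.* Suppose $|h^{(n)}|\lesssim(\Lambda+|p|)^{d-n}$ for all $n$ and some $d$. By (6), each integration by parts in $\int he^{i\Psi_\iota+ip\xi}$ gains a factor $(\Lambda+|p|)^{-1}(\Lambda^2+\xi)^{-1}$. So this integral is $O((\Lambda^2+\xi)^{-2})$ for $\xi\ge0$. Taking $h=p^je^{-\delta p^2}$ and $\iota=0$ gives the first two claims.

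The same bound applies to the $\iota$-derivative of $p^j(1-i\iota p)^{-k}e^{-\delta p^2}e^{i\Psi_\iota}$. Moving $\iota$ from $0$ to $\varepsilon$ in this expression therefore costs $O(\varepsilon)$.

It remains to estimate $hbe^{i\Psi_\varepsilon}$, where $b=S(\varepsilon p)+\kappa e^{-\delta p^2}$ and $h$ is $1$, $a_j$ or $a_0a_j$. Since $b(0)=0$, Lemma 1 and Hardy's inequality show that
$$b^*=|b'|+|b|/(\Lambda+|p|)\quad\text{satisfies}\quad\|b^*\|\lesssim\varepsilon^{1/2}.$$
Note that $\omega_\varepsilon^{1/2}\asymp(\Lambda+|p|)|a_0|$. For the three choices of $h$, the function $(hb)^\sharp$ is thus bounded by a constant times
$$b^*,\qquad\omega_\varepsilon^{1/2}b^*,\qquad\omega_\varepsilon b^*/(\Lambda+|p|),$$
respectively. Apply Lemma 2 with $n=2,1,0$, respectively. In the second case use $\omega_\varepsilon^{1/2}e^{-c\tau\omega_\varepsilon}\lesssim\tau^{-1/2}e^{-c\tau/2}$. In the third use Cauchy–Schwarz. $\square$

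Let $\mu=|G|^{-2}-1$. It is nonnegative and supported in $[-\Lambda,\Lambda]$. Write $|f|_\sigma^2=|f|^2+\operatorname{Re}(\sigma f^2)\ge0$. Multiplication by $G$ is an automorphism of $\mathcal H$, and
$$E[f]:=Q_\rho[f/G]=\|f\|^2+V[f],\qquad V[f]=\int\sigma f^2+\int\mu|f|_\sigma^2 .$$
We call the last integral the *penalty*. For large $t$, Lemma 3 gives
$$E[f]\ge\tfrac12\|f\|^2+\int\mu|f|^2_\sigma .\tag{7}$$
The same holds for the model form $E^0$. In particular, $Q_\rho\ge e^{-C\Lambda^3}$.

The kernels are related by $K_E(\alpha,\alpha')=G(i\alpha)G(i\alpha')K_{Q_\rho}(\alpha,\alpha')$. So $E$ and $Q_\rho$ have the same function $J$.

### Step 2. The discrete spectrum

Step 1 also applies with $R$ in place of $S$. So the first term of (1), before multiplication of its symbol by $B^2$, lies between $e^{-C\Lambda^3}$ and $2$. Let $K$ be its kernel in the variable $z$. Put $\mathbf k(\alpha)=(K(\beta_j,\alpha))_j$ and $\mathbf K=(K(\beta_i,\beta_j))$, so that $\mathbf K\gtrsim I$. The kernel of the full form (1) is
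$$K(\alpha,\alpha')-\mathbf k(\alpha)^T\big(\operatorname{diag}(C_j^{-1})+\mathbf K\big)^{-1}\mathbf k(\alpha').\tag{8}$$
Here $C_j\ge e^{ct}$, because $y=2t+o(t)$. On the other hand, $\mathbf k(1)$ and $\lim_{\alpha\to\infty}\alpha\mathbf k(\alpha)$ are $O(e^{C\Lambda^3})=e^{o(t)}$. Deleting $\operatorname{diag}(C_j^{-1})$ thus changes the values of (8) at $(1,1)$ and $(1,\infty)$ by $O(e^{-c't})$.

After this deletion, (8) is the kernel of the restriction of the form to $B\mathcal H$. That kernel is $B(i\alpha)B(i\alpha')$ times the kernel for the symbol $Se^{i\Phi}$. The factors $B$ cancel in $J$.

### Step 3. Polynomial bounds

Let $\Pi=1-(1-G)^3$. Since $|1-G|\lesssim\min(1,L/|p|)$ and $|\Pi|\le7|G|$,
$$\|(\Pi-1)p^j\|\lesssim L^{j+1/2}\quad(j\le2),\qquad\mu|\Pi|^2\lesssim\mathbf 1_{[-\Lambda,\Lambda]}.\tag{9}$$
Also $(\Pi-1)a_j\in\mathcal H$. Let $M_{jk}$ refer to the form $E$. Completing the square gives
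$$M_{jk}=c_{jk}-\langle\ell_j,E^{-1}\ell_k\rangle,\tag{10}$$
where
$$\ell_j(f)=\langle(\Pi-1)a_j,f\rangle+V(\Pi a_j,f),\qquad c_{jk}=\langle(\Pi-1)a_j,(\Pi-1)a_k\rangle+V(\Pi a_j,\Pi a_k).$$
Write the oscillatory parts of $\ell_j(f)$ and $c_{jk}$ as
$$\int(\sigma a_j)(\Pi f),\qquad\int\sigma a_ja_k+\int(\sigma a_j)\big((\Pi^2-1)a_k\big).\tag{11}$$
For the model, Lemma 3 bounds these. The penalty terms are bounded by (7), (9) and Cauchy–Schwarz. For $j,k\le2$ we obtain
$$|\ell^0_j(f)|\lesssim L^{j+1/2}E^0[f]^{1/2},\qquad|c^0_{jk}|+|M^0_{jk}|\lesssim L^{j+k+1}.\tag{12}$$

### Step 4. Comparison

We claim that there is a multiplier $D$ of $\mathcal H$ with $\|D-1\|_\infty\lesssim\eta$ such that
$$|D(p)Z|^2_{\sigma(p)}=(1+O(\eta))\,|Z|^2_{\sigma^0(p)}\qquad(|p|\le\Lambda,\ Z\in\mathbb C).\tag{13}$$

For nongeneric data take $D=1$. Indeed, $|\sigma^0|\le|\kappa|<1$ and $|\sigma-\sigma^0|\lesssim\eta$ on $[-\Lambda,\Lambda]$.

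For generic data let
$$\vartheta=\arg(\sigma/\sigma^0)=\arg(-S(\varepsilon p))+\Theta_\varepsilon-\Theta_0\qquad(|p|\le2\Lambda).$$
This function is odd, and its derivative has $L^2$ norm $O(\varepsilon^{1/2}+\varepsilon^2\Lambda^{9/2})=O(\varepsilon^{1/2})$. Multiply it by an even cutoff at scale $\Lambda$ that equals 1 on $[-\Lambda,\Lambda]$, and call the result $\vartheta_1$. Choose $d\in\mathcal H$ with $\operatorname{Im}d=-\vartheta_1/2$. Then $\|d'\|\lesssim\varepsilon^{1/2}$ and $\|d\|\lesssim\Lambda\varepsilon^{1/2}$, so $\|d\|_\infty\lesssim\eta$.

Put $D=e^d$. We have $|DZ|^2_\sigma=|D|^2|Z|^2_{\sigma D/\overline D}$, and $\sigma D/\overline D$ has the same argument as $\sigma^0$ on $[-\Lambda,\Lambda]$. So the two forms on $\mathbb C=\mathbb R^2$ have the same axes, with eigenvalues $1\pm|\sigma|$ and $1\pm|\sigma^0|$. By Lemma 1 and the choice of $\delta$, both $1-|\sigma|$ and $1-|\sigma^0|$ equal $\delta p^2(1+O(\eta))$. This proves (13).

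For $j=0,1$ it follows that
$$\begin{aligned}|E[Df]-E^0[f]|&\lesssim\eta E^0[f],\\|\ell_j(Df)-\ell_j^0(f)|&\lesssim\eta L^{j+1/2}E^0[f]^{1/2},\\|c_{0j}-c^0_{0j}|&\lesssim\eta L^{j+1}.\end{aligned}\tag{14}$$
The three kinds of terms are handled as follows.

* For the inner products, use $\|D-1\|_\infty\lesssim\eta$ and $\|(\Pi-1)(a_j-a_j^0)\|\lesssim\varepsilon L^{j+3/2}\le\eta L^{j+1/2}$.
* For the oscillatory terms, use these two bounds, (11) and Lemma 3.
* For the penalties, write $\Pi a_j=D\cdot(\Pi a_j/D)$. Use (13) and its polarization, then (7), (9) and the bound $|a_j/D-a_j^0|\lesssim\eta\Lambda^j$ on $[-\Lambda,\Lambda]$.

The last term in (10) is unchanged when $E$ and the $\ell_j$ are composed with the automorphism $D$. Hence (12) and (14) give
$$|M_{0j}-M^0_{0j}|\lesssim\eta L^{j+1}\qquad(j=0,1).\tag{15}$$

### Step 5. Identification of the model

The operator of $Q_{\rho^0}$ is $I+H$, with $H=-\kappa A_{s,\delta}$. Let $\mathsf M_{jk}=M(a_j^0,a_k^0)$ for this unweighted form. It equals $(-\partial_\xi)^j(-\partial_{\xi'})^k$ of the kernel of $H(I+H)^{-1}$ at $(0,0)$.

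After translation to $L^2(s/2,\infty)$, the kernel of $H$ is independent of $s$. Differentiating with respect to the endpoint gives
$$\partial_s\log\det(I+H)=-\tfrac12\mathsf M_{00},\qquad2\partial_s\mathsf M_{jk}=\mathsf M_{j0}\mathsf M_{0k}-\mathsf M_{j+1,k}-\mathsf M_{j,k+1}.$$
Therefore
$$U=2\mathsf M_{01}-\mathsf M_{00}^2,\qquad\partial_sU=3\mathsf M_{00}\mathsf M_{01}-\mathsf M_{00}^3-\mathsf M_{11}-\mathsf M_{02}.\tag{16}$$

Expand (5) as $\iota\to0$, for either $Q_{\rho^0}$ or $E^0$. The coefficients of $\iota^2$ and $\iota^3$ in $\log J(1/\iota)$ are the first polynomial in (16) and twice the second, evaluated at the moments of that form. The two forms have the same $J$, so (16) also holds with $M^0$ in place of $\mathsf M$. By (12),
$$|U|\lesssim L^2,\qquad|\partial_sU|\lesssim L^3\qquad(0\le\delta\le\Lambda^{-2}),\tag{17}$$
where the case $\delta=0$ follows by continuity.

For $\delta=0$, write $A=A_{s,0}$ and $\mathsf a=\mathrm{Ai}(\cdot+s)$. By [TW],
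$$v_\kappa(s)=\kappa\big((I-\kappa^2A^2)^{-1}\mathsf a\big)(0),\qquad\partial_s^2\log\det(I-\kappa^2A^2)=-v_\kappa^2.\tag{18}$$
Split $\partial_s\log\det(I-\kappa A)=\frac\kappa2((I-\kappa A)^{-1}\mathsf a)(0)$ into its odd and even parts in $\kappa$. This gives $U(s;\kappa,0)=2(v_\kappa'-v_\kappa^2)$.

### Step 6. Conclusion

Combine (3), (5), Step 2 and (12)–(17), and note that $G(i/\varepsilon)=1+O(\varepsilon L)$. For the full form (1) we get $K(1,\infty)=B(i)+O(\varepsilon L)$, and hence
$$u+u_x=1+\varepsilon^2U(s;\kappa,\delta)+O(\varepsilon^2\eta L^2),\qquad x=t+y+O(1).$$
The map $y\mapsto x$ is an increasing bijection, so this covers all $x$ needed in (4).

By (17), replacing $s$ with $\varepsilon(x-3t)$ and then applying (4) costs $O(\varepsilon^3L^3)=O(\varepsilon^2\eta L^2)$. Finally, $\varepsilon^2\eta L^2\asymp t^{-5/6}\langle s\rangle^{17/4}$. $\square$

## 4. Proof of Theorem 2

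We use two known facts about $A=A_{s,0}$.

First, $A$ commutes with $\mathcal L=-\partial_\xi\xi\partial_\xi+(\xi+s/2)^2$. The normalized eigenfunctions $\psi_n$ of $\mathcal L$, in order of increasing eigenvalue, satisfy $A\psi_n=\lambda_n\psi_n$ with $1>|\lambda_0|>|\lambda_1|>\dots>0$. See [TW, §IV.B] and [SS, Theorem 2.4].

Second, Bothner [B] proved that for fixed $n$, as $r=-s\to\infty$,
$$1-\lambda_n^2=\frac{\sqrt\pi}{n!}2^{7n/2+9/4}r^{3n/2+3/4}e^{-\zeta}(1+o(1)).\tag{19}$$

### Part (i)

Repeat Step 4 with $D=1$, comparing the model with parameter $\delta$ to a reference model $E^0$ with parameter $\delta'\in(0,\delta)$.

By the first part of Lemma 3, the norms $[\,\cdot\,]_n$ of the differences of the symbols are $O(\delta)$. The penalty changes by $O(\delta\Lambda^2)\int\mu|f|^2$, and for $f\in\mathcal H$,
$$\int\mu|f|^2\le\|f/G\|^2\le\|(I-A_{s,\delta'})^{-1}\|\,E^0[f].$$
As $\delta'\to0$, the operator norm tends to $\|(I-A)^{-1}\|$, which is $O(e^{\zeta})$ by (19). Using also (9), we get (14) with $\delta\Lambda^2e^\zeta$ in place of $\eta$. If this number is small, we conclude that
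$$|U(s;1,\delta)-U(s;1,0)|\lesssim\delta\langle s\rangle^5e^\zeta .$$
Otherwise the same bound follows from (17). Now apply Theorem 1.

### Part (ii)

Here $r=-s=O((\log t)^{2/3})$, so the error in Theorem 1 is negligible. Also $U(s;1,0)=-r+o(r)$, by the Hastings–McLeod asymptotics $v_1\sim\sqrt{r/2}$, $v_1'=o(r)$ [HM]. It remains to compute $U(s;1,\delta)-U(s;1,0)$.

**Matrix elements.** With $\xi=r\nu$ and $\hbar=r^{-3/2}$,
$$r^{-2}\mathcal L=-\hbar^2\partial_\nu\nu\partial_\nu+(\nu-\tfrac12)^2 .$$
This operator has one nondegenerate well, so the harmonic approximation [Si] applies. The degeneracy at $\nu=0$ is harmless, since away from the well the localization uses only positivity of the kinetic term. Thus $\psi_n$ equals a smooth compactly supported quasimode up to $O(r^{-\infty})$ in $L^2$. Its leading term is $l^{-1/2}h_n((\xi-r/2)/l)$, where $l=(r/2)^{1/4}$ and $h_n$ is the normalized Hermite function.

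Let $A''$ have kernel $\mathrm{Ai}''(\xi+\xi'+s)$. Then $A''=ZA+AZ$ with $Z=\xi+s/2$, and $A''\psi_k=\lambda_k\psi_k''$. Replacing $\psi_n$ by its quasimode and integrating by parts, we get
$$(\lambda_n+\lambda_k)\langle\psi_n,Z\psi_k\rangle=\langle\psi_n,A''\psi_k\rangle=-\lambda_kl^{-2}\big(\langle h_n',h_k'\rangle+o(1)\big).\tag{20}$$
Since $|\langle\psi_n,Z\psi_{n+1}\rangle|\asymp l$, this forces $\lambda_n+\lambda_{n+1}\to0$. Also $\lambda_0>0$, because this holds for $s>0$ and $\lambda_0$ never vanishes. Hence $\lambda_n\to(-1)^n$.

Fix a large integer $N'$. For $0\le n,k<N'$ put
$$\Gamma_{nk}=-\langle\psi_{2n},A''\psi_{2k}\rangle,\qquad Y=\operatorname{diag}\big(\delta/(1-\lambda_{2n})\big).$$
We have $h_{2n}'=\sqrt n\,h_{2n-1}-\sqrt{n+1/2}\,h_{2n+1}$. So by (20), $l^2\Gamma$ tends to a positive definite matrix whose leading $k\times k$ minor is $\prod_{n<k}(n+\frac12)$.

**Derivatives in $s$.** A small relative change of $\hbar$ is a small relatively form-bounded perturbation. By analytic perturbation theory, the eigenfunctions in the variable $\nu$ continue analytically in $s$ to a disc of radius $cr$, with comparable form norms. On this disc $\langle\psi_n,Z\psi_k\rangle=O(r^{1/4})$. By Cauchy's estimate, its first two derivatives are $O(r^{-3/4})$.

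The differential equation shows that $\psi_n(0)$ is analytic and polynomially bounded on the disc. It has no zeros, since a solution that is regular and zero at $\xi=0$ vanishes identically.

Put $e_n=-\log|\lambda_n|$. From $\partial_s\lambda_n=\lambda_n\langle\psi_n,\psi_n'\rangle$ we get $e_n'=\psi_n(0)^2/2$. By (19) and the mean value theorem, every unit interval contains a point where $\log e_n'+\zeta=O(r^{1/2})$. The Borel–Carathéodory theorem then gives $(\log e_n'+\zeta)''=O(r^{-1/2})$. Interpolating between two such points about $r^{1/2}$ apart yields
$$e_n''/e_n'=\sqrt{2r}+O(1).$$
Integration from $-\infty$ gives $e_n'/e_n=\sqrt{2r}+O(1)$. Consequently
$$\partial_s\log(1-\lambda_{2n})=\sqrt{2r}+O(1),\qquad\partial_s^2\log(1-\lambda_{2n})=O(r^{1/2}).\tag{21}$$
By (20) and the Cauchy estimates above, the first two derivatives of the logarithm of each principal minor of $\Gamma$ are $O(1)$.

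**Reduction to a finite determinant.** In trace norm, $A''=O(r^C)$ and $A_{s,\delta}-A=\delta A''+O(\delta^2r^C)$, with $C$ absolute. This follows from $\partial_\delta\mathrm{Ai}_\delta=\mathrm{Ai}_\delta''$ and the usual Airy bounds. On the orthogonal complement of $\psi_0,\psi_2,\dots,\psi_{2N'-2}$, (19) gives $\|(I-A)^{-1}\|\lesssim e^\zeta r^{-3N'}$.

Since $\delta e^\zeta\le r^{3N}$, we obtain, in trace norm,
$$(I-A)^{-1}(I-A_{s,\delta})=\begin{pmatrix}I+Y\Gamma&O(r^{3N+C})\\0&I\end{pmatrix}+O(r^{3N+C-3N'}).$$
Conjugation by $\Gamma^{1/2}$ shows that $\|(I+Y\Gamma)^{-1}\|\lesssim1$. So the block matrix has an inverse of norm $O(r^{3N+C})$. For $N'$ large enough it follows that
$$\log\frac{\det(I-A_{s,\delta})}{\det(I-A)}=\log\Delta+O(r^{-15}),\qquad\Delta=\det(I+Y\Gamma).$$
By (17), the left side has third derivative $O(r^6)$. Taking second differences with step $r^{-7}$ gives
$$U(s;1,\delta)-U(s;1,0)=4(\log\Delta)''(s')+O(1/r)$$
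for some $s'$ with $|s'-s|\le r^{-7}$.

**Evaluation.** Write $\Delta=\sum_Iw_I$, where $I$ runs over subsets of $\{0,\dots,N'-1\}$ and $w_I=\det\Gamma_I\prod_{n\in I}Y_{nn}>0$. Give $I$ the probability $w_I/\Delta$. By (21),
$$(\log\Delta)''=\operatorname{Var}\big((\log w_I)'\big)+\mathbb E(\log w_I)''=2r\operatorname{Var}|I|+O(r^{1/2}).$$
By (19), the set $\{0,\dots,k-1\}$ dominates all other sets of size $k$, and its weight is $(1+o(1))e^{\phi_0+\dots+\phi_{k-1}}$. The same is true in the expansion of $\prod_n(1+e^{\phi_n})$.

So the law of $|I|$ is asymptotically that of a sum of independent Bernoulli variables with odds $e^{\phi_n}$. Hence
$$\operatorname{Var}|I|=\tfrac14\sum_{n<N'}\operatorname{sech}^2(\phi_n/2)+o(1).$$
For $n\ge N$ we have $\phi_n\to-\infty$, so those terms may be dropped. $\square$

## 5. Proof of Theorem 3

Apply §2 to the solution $u(-x,-t)$ at time $-t$. This gives
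$$u-u_x=J(1),\qquad y=t-x+2\log K(1,\infty),\qquad\rho=\tilde Re^{i\Phi},\qquad\Phi=z\Big(y+\frac{2t}{1+z^2}\Big).$$
In this section $\varepsilon=(16/(3t))^{1/3}$, $\kappa=\tilde\kappa<1$, and $s=\varepsilon(y-t/4)$ is bounded. Put $\psi=\Phi(\sqrt3)+\arg\tilde R(\sqrt3)$. Then
$$\Phi'=\frac s\varepsilon+\frac{t(z^2-3)^2}{4(1+z^2)^2}.$$
We use (5) with $\iota=1$ and $V[f]=\int\rho f^2$.

**The symbols.** For $a\in\{1,a_j,a_0a_j\}$ we claim that
$$F_{\rho a}(\xi)=2\varepsilon\kappa\operatorname{Re}\big[a(\sqrt3)e^{i\psi+i\sqrt3\xi}\big]\mathrm{Ai}(\varepsilon\xi+s)+\text{error},\tag{22}$$
where the error is $O(\varepsilon^{2-n/2})$ in $[\,\cdot\,]_n$ for $n=0,1,2$.

Use a fixed partition of unity. Away from $\pm\sqrt3$ we have $\Phi'\gtrsim t$, and Lemma 2 gives the bounds $t^{-1},t^{-1},t^{-1/2}$.

Near $\sqrt3$ substitute $z=\sqrt3+\varepsilon p$, which contributes a factor $\varepsilon^{1-n/2}$ to the $n$-th norm. The phase becomes $\Phi(\sqrt3)+sp+p^3h(\varepsilon p)$, with $h$ smooth and $h(0)=\frac13$. Freeze $a\tilde R$ at $\sqrt3$. As in Lemma 3, differentiation in $\varepsilon$ shows that the resulting integral is $\mathrm{Ai}(\xi+s)+O(\varepsilon\langle\xi\rangle^{-2})$.

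By Lemma 1, the remaining amplitude $b$ satisfies $|b'|+|b/p|\lesssim\varepsilon$. It contributes $O(\varepsilon)$ in all three norms: use Plancherel for bounded $p$, and Lemma 2 with $\Psi'\gtrsim p^2$ for large $p$. The point $-\sqrt3$ gives the complex conjugate. This proves (22).

**The resolvent.** Regard complex $L^2(0,\infty)$ as a real Hilbert space, and define
$$(\mathcal J\varphi)(\xi)=\sqrt{2\varepsilon}\operatorname{Re}\big[e^{i\psi/2+i\sqrt3\xi}\varphi(\varepsilon\xi)\big],\qquad\mathcal B\varphi=\kappa A\overline\varphi .$$
By (22), $V=\mathcal J\mathcal B\mathcal J^*+O(\varepsilon)$ and $Va=\sqrt{2\varepsilon}\,\kappa\,\mathcal J\big(a(\sqrt3)e^{i\psi/2}\mathsf a\big)+O(\varepsilon^{3/2})$.

We have $\mathcal J^*\mathcal J=I+\mathcal N$, with $\mathcal N\varphi=e^{-i\psi-2i\sqrt3\xi/\varepsilon}\overline\varphi$. Integration by parts shows that $\mathcal B\mathcal N\mathcal B$, $\mathcal B\mathcal N\varphi$ and $\langle\tilde\varphi,\mathcal N\varphi\rangle$ are $O(\varepsilon)$ for Schwartz functions $\varphi,\tilde\varphi$.

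Since $\|\mathcal B\|\le\kappa<1$, the square of $(I+\mathcal B)^{-1}\mathcal B\mathcal N$ is $O(\varepsilon)$. So $I+\mathcal B\mathcal J^*\mathcal J$, and hence $I+V$, has a uniformly bounded inverse. For Schwartz $\varphi$ it follows that
$$(I+V)^{-1}\mathcal J\varphi=\mathcal J(I+\mathcal B)^{-1}\varphi+O(\varepsilon).$$
The $C_j$ are now exponentially small, so by (8) they can be ignored.

**Conclusion.** Use $(I+\mathcal B)^{-1}=(I-\kappa^2A^2)^{-1}(I-\mathcal B)$ and (18). With $a_0,a_j$ evaluated at $\sqrt3$, we get
$$M_{0j}=2\varepsilon v_\kappa(s)\operatorname{Re}(a_0a_je^{i\psi})-2\varepsilon\kappa^2\operatorname{Re}(\overline{a_0}a_j)\langle\mathsf a,(I-\kappa^2A^2)^{-1}\mathsf a\rangle+O(\varepsilon^2).$$
The number $\overline{a_0}a_1$ is imaginary. So (5) gives $y=t-x+O(\varepsilon)$ and
$$u-u_x=1+4\varepsilon v_\kappa(s)\operatorname{Re}\frac{-i\sqrt3\,e^{i\psi}}{(1-i\sqrt3)^2}+O(\varepsilon^2).$$
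Here $s=\tilde s+O(\varepsilon^2)$ and $\psi=\sqrt3(\frac32t-x)+\arg\tilde R(\sqrt3)+O(\varepsilon)$.

Applying (4) divides $e^{i\psi}$ by $1+i\sqrt3$. Therefore
$$u=1+\tfrac{\sqrt3}2\varepsilon\,v_\kappa(\tilde s)\cos(\psi-\tfrac\pi6)+O(\varepsilon^2),$$
and $\frac{\sqrt3}2\varepsilon=12^{1/6}t^{-1/3}$. $\square$

## 6. Proof of Theorem 4

For KdV, (1) and (2) hold with $y=x$ and $\Phi=zx+tz^3$, so that $\Phi(\varepsilon p)=\Theta_0(p)$. By (2),
$$J(\alpha)=\frac{\alpha\int_x^\infty f_+(x',i\alpha)^2dx'}{f_+(x,i\alpha)^2}=1-\frac{2q}{\alpha^2}+O(\alpha^{-3})\qquad(\alpha\to\infty).$$
Run §3 with the phase $\Theta_0$ and the functions $a_j^0$ in the true problem as well. Lemma 3 holds with $\omega_0$ in place of $\omega_\varepsilon$, and Steps 3–5 are unchanged.

In Step 2 we again have $C_j\ge e^{ct}$. Since $R$ is Schwartz, each coefficient in the expansion of $\mathbf k(\alpha)$ in powers of $1/\alpha$ is $O(e^{C\Lambda^3})$. So Step 2 applies to the coefficient of $\alpha^{-2}$ in $J$, and
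$$-2q=\varepsilon^2(2M_{01}-M_{00}^2)+O(e^{-c't})=\varepsilon^2U+O(\varepsilon^2\eta L^2).$$
This is the analogue of Theorem 1. Section 4 concerns only $U$, so Theorem 2 follows as before. $\square$

## References

[AS] M. Ablowitz, H. Segur, Asymptotic solutions of the Korteweg–de Vries equation, Stud. Appl. Math. 57 (1977).

[B] T. Bothner, From gap probabilities in random matrix theory to eigenvalue expansions, J. Phys. A 49 (2016); arXiv:1509.07159.

[BIS] A. Boutet de Monvel, A. Its, D. Shepelsky, Painlevé-type asymptotics for the Camassa–Holm equation, SIAM J. Math. Anal. 42 (2010).

[BKS] A. Boutet de Monvel, I. Karpenko, D. Shepelsky, J. Math. Phys. 61 (2020), 031504 (arXiv:1911.07263); and arXiv:2011.13235.

[CG] T. Claeys, T. Grava, Solitonic asymptotics for the Korteweg–de Vries equation in the small dispersion limit, SIAM J. Math. Anal. 42 (2010).

[DT] P. Deift, E. Trubowitz, Inverse scattering on the line, Comm. Pure Appl. Math. 32 (1979).

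[DVZ] P. Deift, S. Venakides, X. Zhou, The collisionless shock region for the long-time behavior of solutions of the KdV equation, Comm. Pure Appl. Math. 47 (1994).

[EKMT] I. Egorova, E. Kopylova, V. Marchenko, G. Teschl, Dispersion estimates for one-dimensional Schrödinger and Klein–Gordon equations revisited, Russian Math. Surveys 71 (2016).

[FWZ] E. Fan, Z. Wang, Y. Zhang, Painlevé XXXIV and collisionless shock in the defocusing NLS equation with step-like initial data in the transition regions, arXiv:2606.26911.

[GGM] L. Gassot, P. Gérard, P. Miller, The Benjamin–Ono equation in the long-time limit: linearized self-similar universality, arXiv:2606.02989.

[GR] S. Grudsky, A. Rybkin, Soliton theory and Hankel operators, arXiv:1310.3873.

[HM] S. Hastings, J. McLeod, Arch. Rational Mech. Anal. 73 (1980).

[Kh] E. Khruslov, Math. USSR Sb. 28 (1976).

[Si] B. Simon, Semiclassical analysis of low lying eigenvalues I, Ann. Inst. H. Poincaré A 38 (1983).

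[SS] Z. Shen, K. Serkh, On the evaluation of the eigendecomposition of the Airy integral operator, arXiv:2104.12958.

[TW] C. Tracy, H. Widom, Level-spacing distributions and the Airy kernel, Comm. Math. Phys. 159 (1994).

[VY] A. Volberg, P. Yuditskii, Comm. Math. Phys. 226 (2002).

[XYZ] T. Xu, Y. Yang, L. Zhang, Transient asymptotics of the modified Camassa–Holm equation, arXiv:2308.06950.

[YFL] Y. Yang, E. Fan, Y. Liu, Existence of global solutions for the modified Camassa–Holm equation with a nonzero background, arXiv:2207.12711.
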